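\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2cm,vmargin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\AV}{\mathcal{AV}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tod}{\stackrel{d}{\longrightarrow}}

\title{A short proof of asymptotic normality for bias-corrected\\
risk measure estimators under $\beta$-mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the asymptotic normality of the
bias-corrected estimators of the extreme value index and of an extreme quantile
that Chavez-Demoulin and Guillou proposed for heavy-tailed $\beta$-mixing series.
The weighted approximation of the tail quantile process is replaced by Chebyshev's
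inequality, applied to one order statistic at a time. Second moments of block
counts suffice, and the estimator of the second order parameter needs no rate of
convergence. The argument also shows that the original covariance condition leaves
out the covariance between adjacent blocks. Under the original hypotheses, the
announced limit holds exactly when this term is negligible, as it is under the
usual small-block condition. An example shows that the limit can fail otherwise.
\end{abstract}

\section{\textsf{INTRODUCTION}}

The Value-at-Risk of a portfolio and the return level of an environmental variable
are quantiles located near or beyond the largest observation. Two features
complicate their estimation: extrapolation of the tail creates a bias, and large
observations tend to arrive in clusters. Chavez-Demoulin and Guillou (2017),
hereafter CG, constructed an estimator that takes both into account. Their main
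result, Theorem~3, states that it is asymptotically normal and unbiased. It is
derived from their Theorems~1 and~2 on the extreme value index. We give an
elementary proof of this chain of results, and keep their numbering.

Let $(X_i)_{i\ge1}$ be a stationary series with continuous marginal distribution
function $F$ and mixing coefficients
\[
\beta(m):=\sup_{j\ge1}\E\Big\{\sup_{B\in\sigma(X_i:\,i>j+m)}
\big|\P(B\mid X_1,\dots,X_j)-\P(B)\big|\Big\}\longrightarrow0 .
\]
We write $U(t):=F^\leftarrow(1-1/t)$, and $X_{1,n}\le\dots\le X_{n,n}$ for the
order statistics. The integers $k=k_n$ satisfy $k\to\infty$ and $k/n\to0$, and
$Q_n(t):=X_{n-\lfloor kt\rfloor,n}$. The marginal assumption is the standard one.

\medskip\noindent
{\bf Second order condition $(C_{SO})$.} {\it For some $\gamma>0$, some $\rho<0$
and some function $A$ of constant sign that vanishes at infinity,
\[
\lim_{t\to\infty}\frac{\log U(tx)-\log U(t)-\gamma\log x}{A(t)}
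=\frac{x^\rho-1}{\rho},\qquad x>0 .
\]}

To describe the dependence, put $T_i:=(n/k)\{1-F(X_i)\}$, which is uniform on
$(0,n/k)$. Up to a null set, $T_i\le x$ means $X_i>F^\leftarrow(1-kx/n)$. Given a
block length $\ell=\ell_n$, let $I_j:=\{(j-1)\ell+1,\dots,j\ell\}$ and
$S_j(x):=\#\{i\in I_j:T_i\le x\}$, and define
\begin{align*}
r_n(x,y)&:=\frac{n}{\ell k}\Cov\big(S_1(x),S_1(y)\big),\\
c_n(x,y)&:=\frac{n}{\ell k}\Big\{\Cov\big(S_1(x),S_2(y)\big)
+\Cov\big(S_2(x),S_1(y)\big)\Big\}.
\end{align*}
In this notation, the hypotheses of CG read as follows.

\medskip\noindent
{\bf Regularity conditions $(C_R)$.} {\it For some $\kappa>1$, some constant $C$,
some function $r$ and some sequence $\ell$,
\begin{itemize}
\item[(a)] $n\beta(\ell)/\ell\to0$ and $\ell\log^2k/\sqrt k\to0$;
\item[(b)] $r_n\to r$ pointwise on $[0,\kappa]^2$;
\item[(c)] $\E[\{S_1(y)-S_1(x)\}^4]\le C(\ell k/n)(y-x)$ for $0\le x<y\le\kappa$.
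\end{itemize}}

\noindent Our proof runs under the following variant.

\medskip\noindent
{\bf Regularity conditions $(C_R')$.} {\it With the same notation,
\begin{itemize}
\item[(a$'$)] $n\beta(\ell)/\ell\to0$ and $\ell/\sqrt k\to0$;
\item[(b$'$)] $r_n+c_n\to r$ pointwise on $[0,\kappa]^2$;
\item[(c$'$)] $\E[\{S_1(y)-S_1(x)\}^2]\le C(\ell k/n)(y-x)$ for $0\le x<y\le\kappa$.
\end{itemize}}

Condition (a$'$) is weaker than (a), and (c$'$) is weaker than (c) because counts
are integers. Condition (b$'$) corrects (b). The two agree when $c_n\to0$, but
under (b) alone the variance announced by CG can be wrong
(Section~\ref{sec:echo}). No case is lost by this change:
Corollary~\ref{cor} returns to $(C_R)$ as it stands and establishes the main
result of CG in every situation where it is true.

The proofs in CG, like those in de Haan, Mercadier and Zhou (2016), start from the
weighted uniform approximation of $Q_n$ by a Gaussian process due to Drees (2000,
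2003). Most of the work lies in that theorem, which requires tightness of the tail
empirical process in a weighted supremum norm and then a uniform inversion. CG
combine it with a Skorohod construction, a uniform second order inequality and a
term-by-term study of the effect of estimating $\rho$. Functional limit theorems
also underlie the related work of Rootz\'en (2009), Kulik and Soulier (2020),
Jennessen and B\"ucher (2024) and Bladt, Glargaard and Henningsen (2025). Closer in
spirit to the present paper is Hsing (1991), who treats the Hill (1975) estimator
through a central limit theorem for exceedance counts and sums of log-excesses.

The estimators of CG are integrals of $\log Q_n$, so there is no need to control a
supremum over $t$. Finite-dimensional convergence and a moment bound at each fixed
$t$ are enough. Both follow from the elementary relation between an order statistic
and a count. The key point is that on the logarithmic scale Chebyshev's inequality
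gives a single bound, (\ref{key}) below, which holds for all deviations and all
$t\in(0,1]$, up to and including the sample maximum. No maximal inequality,
functional limit theorem or Bahadur representation is used.

The other ingredients are classical. The blocking argument is Bernstein's, and the
passage from counts to the limit law of order statistics goes back at least to
Smirnov (1949). The principle that finite-dimensional convergence and uniform
integrability give convergence of integrals can be found in Cremers and Kadelka
(1986); we prove the easy case that we need. For independent data, quantile
processes have been studied in integral norms by Mason (1984) and Beare and Kaji
(2025), among others.

Section~\ref{sec:results} states the results. Section~\ref{sec:examples} examines
the term $c_n$ in examples, and Section~\ref{sec:conclusion} concludes. The proofs
are in the appendix.

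\section{\textsf{DESCRIPTION OF THE RESULTS}}\label{sec:results}

An estimator may be given any value when its formula is meaningless, for instance
when $X_{n-k,n}\le0$ or an estimate of $\rho$ is not negative. The probability of
this tends to zero.

\subsection{\textsf{The extreme value index}}

For a kernel $K$, let $\mu_K$ be the signed measure $d(tK(t))$ on $(0,1)$, and put
\begin{equation}\label{est}
\widehat\gamma_k(K):=\int_0^1\log\frac{Q_n(t)}{Q_n(1)}\,d\mu_K(t).
\end{equation}
The kernel $K_1:=1$ gives the Hill estimator.

\medskip\noindent
{\bf Assumption $(C_K)$.} {\it The kernel $K$ is continuously differentiable on
$(0,1)$ and has integral one, $tK(t)\to0$ as $t\downarrow0$, and
$\int_0^1t^{-1/2}\,d|\mu_K|(t)<\infty$.}

\medskip
The limiting variances are values of the following linear functional of $r$:
\[
\AV_r(K):=\gamma^2\int_0^1\!\!\int_0^1
\Big[\frac{r(t,s)}{ts}-\frac{r(t,1)}{t}-\frac{r(1,s)}{s}+r(1,1)\Big]
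d\mu_K(t)\,d\mu_K(s).
\]

\begin{theorem}\label{thm1}
Assume $(C_{SO})$, $(C_R')$, $(C_K)$ and $\sqrt kA(n/k)\to\lambda\in\mathbb R$.
Then there is a continuous centered Gaussian process $W$ with covariance $r$, and
\[
\sqrt k\Big\{\widehat\gamma_k(K)-\gamma-A\Big(\frac nk\Big)
\int_0^1t^{-\rho}K(t)\,dt\Big\}
\tod\gamma\int_0^1\Big[\frac{W(t)}t-W(1)\Big]d\mu_K(t).
\]
The limit has the law $\mathcal N(0,\AV_r(K))$.
\end{theorem}

\noindent{\bf Some remarks.}
\begin{itemize}
\item In place of the last two requirements of $(C_K)$, CG list the bound
$|K(t)|\le Mt^{-\tau}$ with $\tau<1/2$. This bound alone does not make (\ref{est})
meaningful: if $K(t)$ is proportional to $2+\sin\{1/(1-t)\}$, the integral fails to
converge whenever $X_{n-k+1,n}>X_{n-k,n}$. Their proof integrates a remainder
$o(t^{-1/2-\varepsilon})$ against $\mu_K$. It thus uses
$\int t^{-1/2-\varepsilon}d|\mu_K|<\infty$, which is more than we ask. The point
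does not affect Theorems~\ref{thm2} and~\ref{thm3}, whose kernels are explicit.
\item Corollaries 1 to 3 of CG correspond to Theorem~\ref{thm1} and to particular
choices of $K$ in it.
\end{itemize}

The bias is removed with the kernel of Goegebeur and Guillou (2013), denoted
$K_{\Delta^*_{opt}}$ in CG:
\[
K^*_\rho(t):=\Big(\frac{1-\rho}{\rho}\Big)^2
-\frac{(1-\rho)(1-2\rho)}{\rho^2}\,t^{-\rho}.
\]
It satisfies $(C_K)$ and $\int_0^1t^{-\rho}K^*_\rho(t)\,dt=0$.

\begin{theorem}\label{thm2}
Assume $(C_{SO})$, $(C_R')$ and $\sqrt kA(n/k)\to\lambda\in\mathbb R$. If
$\widehat\rho\to\rho$ in probability, then
\[
\sqrt k\,\big\{\widehat\gamma_k(K^*_{\widehat\rho})-\gamma\big\}
\tod\mathcal N\big(0,\AV_r(K^*_\rho)\big).
\]
\end{theorem}

As in Theorem~2 of CG, $\widehat\rho$ is an arbitrary consistent estimator. We do
not discuss how to construct one.

\subsection{\textsf{An extreme quantile}}

Let $x_p:=U(1/p)$ with $p=p_n$, and put $d_n:=k/(np)$ and
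$K_{2,\xi}(t):=(1-\xi)t^{-\xi}$. The estimator of CG is the following corrected
version of that of Weissman (1978):
\[
\widehat x_{p,\xi}:=X_{n-k,n}\;d_n^{\,\widehat\gamma_k(K^*_{\widehat\rho})}\,e^{-R_n},
\qquad
R_n:=\frac{(1-\xi)(1-2\xi)}{\xi^2}
\big[\widehat\gamma_k(K_1)-\widehat\gamma_k(K_{2,\xi})\big]\frac{d_n^{\,\xi}-1}{\xi}.
\]

\begin{theorem}\label{thm3}
In addition to the assumptions of Theorem~\ref{thm2}, suppose that $d_n\to\infty$
and $\log(np)/\sqrt k\to0$. Let $\xi=\xi_n$ converge in probability to a negative
constant. Then
\[
\frac{\sqrt k}{\log d_n}\Big(\frac{\widehat x_{p,\xi}}{x_p}-1\Big)
\tod\mathcal N\big(0,\AV_r(K^*_\rho)\big).
\]
\end{theorem}

This covers both choices of $\xi$ in CG, namely a fixed negative number and a
consistent estimator of $\rho$. Their rate $|\xi-\rho|=O_\P(n^{-\varepsilon})$ for
the second choice is not needed. Neither is their condition that
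$n^{-a}\log p\to0$ for all $a>0$.

The next corollary settles what happens under the original regularity conditions.

\begin{corollary}\label{cor}
In any of Theorems~\ref{thm1} to~\ref{thm3}, assume $(C_R)$ instead of $(C_R')$.
Then the conclusion holds if and only if $\AV_{c_n}(K)\to0$, where $K=K^*_\rho$ for
Theorems~\ref{thm2} and~\ref{thm3}. In particular it holds if $c_n\to0$ pointwise,
which is the case when
\begin{equation}\label{small}
n\beta(m_n)/\ell\to0\quad\text{for some positive integers } m_n=o(\ell).
\end{equation}
\end{corollary}

Condition (\ref{small}) is the usual small-block condition; compare Bladt,
Glargaard and Henningsen (2025).

\section{\textsf{EXAMPLES}}\label{sec:examples}

\subsection{\textsf{Independent and rapidly mixing models}}

For independent observations, $(C_R')$ holds with $\ell=1$, $c_n=0$ and
$r(x,y)=\min(x,y)$. In this case
$\AV_r(K^*_\rho)=\gamma^2(1-\rho)^2/\rho^2$, as recorded in CG. For a moving
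average of finite order, (\ref{small}) holds whenever $\ell\to\infty$. If
$\beta(m)$ decreases geometrically, as it does for standard autoregressive and
GARCH models, then (\ref{small}) holds whenever $\ell/\log n\to\infty$. In all
these cases (b) and (b$'$) are the same condition.

\subsection{\textsf{A model with delayed repetitions}}\label{sec:echo}

We show that $c_n$ cannot be ignored in general, even if $\ell\to\infty$ and the
mixing is geometric. The proofs of the theorems do not use this example.

Let $\varepsilon_j$, $j\in\mathbb Z$, be independent standard exponential
variables. Each of them is repeated after a delay determined by its size:
\[
H_i:=\max\{\varepsilon_j:\ j=i\ \text{ or }\ j+\lceil\varepsilon_j\rceil=i\}.
\]
The law of $H_0$ is continuous. The event $\{H_0>u\}$ is a union of independent
events whose probabilities add up to $2e^{-u}$, so $\P(H_0>u)\sim2e^{-u}$ as
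$u\to\infty$. Moreover, for every Borel set $B$,
\begin{equation}\label{lower}
\P(H_0\in B)\ge\theta\,\P(\varepsilon_0\in B),\qquad
\theta:=\prod_{j\ge1}\P(\lceil\varepsilon_0\rceil\ne j)>0 .
\end{equation}
Let $X_i$ be the increasing transform of $H_i$ for which $U(t)=t+1$, and take
$k=\lfloor\sqrt n\rfloor$. Then $\gamma=1$, $\rho=-1$, $A(t)=-1/t$ and $\lambda=0$.
We check $(C_R)$ with $\ell=\lceil a\log n\rceil$, for any fixed $a\ge1$.

The variables $(H_i)_{i>j+m}$ are unchanged when all $\varepsilon_{j'}$ with
$j'\le j$ are left out of their definition, except on an event of probability at
most $\sum_{i\ge m}e^{-i}\le2e^{-m}$. Hence $\beta(m)\le4e^{-m}$, which gives (a).

For an interval $B$, the variables
\[
\eta_j:=\ind_{\{\varepsilon_j\in B\}}
\big(\ind_{\{j\in I_1\}}+\ind_{\{j+\lceil\varepsilon_j\rceil\in I_1\}}\big)\in\{0,1,2\}
\]
are independent. Their sum dominates $\#\{i\in I_1:H_i\in B\}$. It has mean
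$w:=2\ell\,\P(\varepsilon_0\in B)$ and fourth moment $O(w+w^4)$. Together with
(\ref{lower}) and $\ell k/n\to0$, this gives (c).

For (b), let $0<x\le y$ and define $u_x$ by $\P(H_0>u_x)=kx/n$. Then
$2e^{-u_x}\sim kx/n$ and $u_x\sim\frac12\log n$. Write $\eta_j(x)$ for $\eta_j$
with $B=(u_x,\infty)$, and let $L$ be the number of nonzero $\eta_j(y)$. The
variables $S_1(x)S_1(y)$ and $\sum_j\eta_j(x)^2$ coincide when $L\le1$. Otherwise
both are at most $4L^2\le8L(L-1)$, and
$\E[L(L-1)]\le(\E L)^2=O((\ell k/n)^2)$. Therefore
\begin{align*}
\Cov\big(S_1(x),S_1(y)\big)
&=\E\big[2\ell+2(\ell-\lceil\varepsilon_0\rceil)_+\,;\ \varepsilon_0>u_x\big]
+O\big((\ell k/n)^2\big)\\
&\sim\frac{\ell k}{n}\Big(2-\frac1{2a}\Big)x .
\end{align*}

Thus $(C_R)$ holds with $r(x,y)=\{2-1/(2a)\}\min(x,y)$, for which
$\AV_r(K^*_\rho)=8-2/a$. The estimators do not depend on $a$. Yet, read literally,
Theorems~2 and~3 of CG (say with $\widehat\rho=\xi=-1$ and $p=1/n$) give them the
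limiting variance $6$ for $a=1$ and $7$ for $a=2$. The true value is $8$. Indeed,
with $\ell=\lceil\log^2n\rceil$ the same computation gives $r(x,y)=2\min(x,y)$, and
(\ref{small}) holds.

\section{\textsf{CONCLUSION}}\label{sec:conclusion}

The limit theory of the bias-corrected estimators needs only two properties of the
exceedance counts: a finite-dimensional central limit theorem and a variance bound
for increments. Mixing serves only to establish these two properties. The rest of
the proof therefore applies to any stationary series for which they can be checked.

\section*{\textsf{APPENDIX: PROOFS}}

Besides basic probability theory, we use the following textbook facts.

\begin{itemize}
\item[(F1)] Take $J$ stretches of consecutive observations, any two of which are
separated by at least $m$ omitted indices. On an extension of the probability space
there are $J$ independent vectors, each distributed as the corresponding stretch,
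that coincide with the stretches outside an event of probability at most
$J\beta(m)$. This is the coupling lemma of Berbee (1979), applied repeatedly. Also,
by the definition of $\beta$, bounded functions $f$ and $g$ of two different
stretches satisfy $|\Cov(f,g)|\le2\beta(m)\|f\|_\infty\|g\|_\infty$.

\item[(F2)] Under $(C_{SO})$ we can write $\log U(t)=\alpha+\gamma\log t+h(t)$,
where $\alpha$ is a constant, $h\sim A/\rho$, and $|h|$ is regularly varying with
index $\rho$ (de Haan and Ferreira, 2006, Theorem~B.2.2). Since $\rho<0$, the
convergence $h(tx)/h(t)\to x^\rho$ is uniform in $x\ge x_0$, for each $x_0>0$
(Bingham, Goldie and Teugels, 1987, Theorem~1.5.2).
\end{itemize}

From now on $n$ is large, and $C$ denotes constants that do not depend on $n$, $s$,
$t$ or $x$. For $0<t\le1$, put
\[
D_n(t):=\sqrt k\Big\{\log\frac{Q_n(t)}{Q_n(1)}+\gamma\log t\Big\},\qquad
D(t):=\gamma\Big[\frac{W(t)}t-W(1)\Big]+\lambda\,\frac{t^{-\rho}-1}{\rho}.
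\]

\begin{proposition}\label{prop}
Assume $(C_{SO})$, $(C_R')$ and $\sqrt kA(n/k)\to\lambda\in\mathbb R$. Then the
process $W$ of Theorem~\ref{thm1} exists, and
\begin{itemize}
\item[(i)] $\int D_n\,d\mu\tod\int D\,d\mu$ for every signed measure $\mu$ on
$(0,1)$ with $\int t^{-1/2}\,d|\mu|(t)<\infty$;
\item[(ii)] $\int_0^1|D_n(t)|\,dt=O_\P(1)$;
\item[(iii)] $\sqrt k\log\{Q_n(1)\,d_n^{\,\gamma}/U(nd_n/k)\}=O_\P(1)$ for every
sequence $d_n\ge1$.
\end{itemize}
\end{proposition}

\noindent{\bf Proof of Proposition~\ref{prop}.}

\smallskip\noindent{\bf Step 1: a variance bound for the counts.}
For $0\le t\le\kappa$, let
\[
e_n(t):=\frac1{\sqrt k}\sum_{i=1}^n\Big(\ind_{\{T_i\le t\}}-\frac{kt}n\Big)
=\sum_{j=1}^{\lceil n/\ell\rceil}B_j(t),
\]
where $B_j$ collects the terms with $i\in I_j$. The $B_j$ are centered and vanish
at $0$. By (c$'$),
\begin{equation}\label{block}
\E\big[\{B_j(t)-B_j(s)\}^2\big]\le C\,\frac\ell n\,|t-s| .
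\end{equation}
This includes an incomplete last block, whose counts are at most those of the
complete block. Apply (F1) once to the odd blocks and once to the even blocks, and
let $G_n$ be the event that both couplings succeed. By (a$'$), $\P(G_n)\to1$. On
$G_n$, the process $e_n$ coincides with a sum of two sums, each of which has
independent centered terms satisfying (\ref{block}). Hence
\begin{equation}\label{var}
\E\big[\{e_n(t)-e_n(s)\}^2\,;G_n\big]\le C|t-s|,\qquad 0\le s,t\le\kappa .
\end{equation}

\smallskip\noindent{\bf Step 2: finite-dimensional limits of the counts.}
Fix finitely many reals $a_i$ and points $t_i\in[0,\kappa]$, and put
$\zeta_j:=\sum_ia_iB_j(t_i)$. Then $|\zeta_j|\le C\ell/\sqrt k$ and
$\E\zeta_j^2\le C\ell/n$. Choose integers $q=q_n\to\infty$ with
$q\ell/\sqrt k\to0$. Form $J:=\lfloor n/(q\ell)\rfloor\sim n/(q\ell)$ groups of $q$
consecutive blocks.

The blocks left over contribute at most $Cq\ell/\sqrt k\to0$ to $\sum_j\zeta_j$.
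The last blocks of the groups contribute $o_\P(1)$, since by (F1) they may be taken
independent, and their sum then has variance at most $CJ\ell/n\le C/q$. There
remain $J$ sums distributed as $\zeta_1+\dots+\zeta_{q-1}$, which by (F1) may also
be taken independent. They are centered and bounded by $Cq\ell/\sqrt k\to0$. Using
the covariance bound of (F1) for non-adjacent blocks, we find that their total
variance is
\[
J\Big\{(q-1)\E\zeta_1^2+2(q-2)\E\zeta_1\zeta_2
+O\Big(q^2\beta(\ell)\frac{\ell^2}k\Big)\Big\}
=\frac n\ell\big\{\E\zeta_1^2+2\E\zeta_1\zeta_2\big\}+o(1),
\]
because $Jq^2\beta(\ell)\ell^2/k\le\{n\beta(\ell)/\ell\}\,q\ell^2/k\to0$. By (b$'$)
this tends to $\sigma^2:=\sum_{i,i'}a_ia_{i'}r(t_i,t_{i'})$. Lindeberg's theorem
gives $\sum_ia_ie_n(t_i)\tod\mathcal N(0,\sigma^2)$.

Thus $r$ is a covariance function, and the finite-dimensional distributions of
$e_n$ converge to those of a centered Gaussian process $W$ with covariance $r$. By
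(\ref{block}), (b$'$) and the Cauchy--Schwarz inequality,
$\E[\{W(t)-W(s)\}^2]\le C|t-s|$ and $W(0)=0$. As $W$ is Gaussian, Kolmogorov's
criterion allows us to take it continuous.

\smallskip\noindent{\bf Step 3: from counts to order statistics.}
For $0<t\le1$, let $V_n(t)$ be the $(\lfloor kt\rfloor+1)$-th smallest of
$T_1,\dots,T_n$, and put $Z_n(t):=\sqrt k\log\{t/V_n(t)\}$. With or without ties,
$V_n(t)\le s$ means that more than $kt$ of the $T_i$ are at most $s$. So, for
$s=te^{-x/\sqrt k}\le\kappa$,
\begin{equation}\label{dual}
Z_n(t)\ge x\iff V_n(t)\le s\iff e_n(s)>\sqrt k\,(t-s).
\end{equation}
We draw two consequences.

First, fix $t$ and $x$. Then $\sqrt k(t-s)\to tx$, and $e_n(s)-e_n(t)=o_\P(1)$ by
(\ref{var}). For finitely many points $t_i\in(0,1]$ and $x_i\ne0$, Step~2 now gives
\[
\P\big(Z_n(t_i)\ge x_i\text{ for all }i\big)\longrightarrow
\P\big(W(t_i)/t_i\ge x_i\text{ for all }i\big),
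\]
since a centered normal law has no atom away from $0$. Hence $Z_n(t)$ converges to
$W(t)/t$ in the sense of finite-dimensional distributions. In particular,
$V_n(t)\to t$ in probability. We may therefore shrink $G_n$ so that
$V_n(1)\le\kappa$ on $G_n$, while keeping (\ref{var}) and $\P(G_n)\to1$.

Second, let $t\in(0,1]$ and $x\ne0$ be arbitrary. Suppose that $G_n$ occurs, and
that $Z_n(t)>x>0$ or $Z_n(t)<x<0$. In the first case $s<t$, and in the second
$s<V_n(t)\le\kappa$. In both cases (\ref{dual}) applies and gives
$|e_n(s)|\ge\sqrt k\,|t-s|$. By (\ref{var}) and Chebyshev's inequality, the
probability of this is at most
\[
\frac{Cs}{k(t-s)^2}=\frac{C}{4kt\,\sinh^2\{x/(2\sqrt k)\}}\le\frac{C}{tx^2}.
\]
We have proved that
\begin{equation}\label{key}
\P\big(\sqrt t\,|Z_n(t)|>x,\ G_n\big)\le\frac C{x^2},\qquad 0<t\le1,\quad x>0 .
\end{equation}

\smallskip\noindent{\bf Step 4: return to the observations.}
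Put $h_n(s):=\sqrt k\,h(n/(ks))$. By (F2), $h_n(s)\to\lambda s^{-\rho}/\rho$
uniformly on $(0,\kappa]$, so $|h_n|\le C$ there. Almost surely
$Q_n(t)=U(n/\{kV_n(t)\})$ for all $t$. Hence, on $G_n$,
\begin{align*}
D_n(t)&=\gamma\{Z_n(t)-Z_n(1)\}+h_n(V_n(t))-h_n(V_n(1)),\\
\sqrt k\log\frac{Q_n(1)\,d_n^{\,\gamma}}{U(nd_n/k)}
&=\gamma Z_n(1)+h_n(V_n(1))-h_n(1/d_n).
\end{align*}
The second identity proves (iii). By the first identity and Step~3, the
finite-dimensional distributions of $Y_n(t):=\sqrt t\,D_n(t)\ind_{G_n}$ converge to
those of $Y(t):=\sqrt t\,D(t)$. Integration of the tail bound (\ref{key}) also
gives
\begin{equation}\label{moment}
\E|Y_n(t)|^{3/2}\le C,\qquad 0<t\le1 .
\end{equation}
Therefore $\E[\int_0^1|D_n(t)|\,dt\,;G_n]\le C\int_0^1t^{-1/2}dt$, which proves
(ii).

\smallskip\noindent{\bf Step 5: integration.}
The signed measure $d\nu:=t^{-1/2}d\mu$ is finite, and (i) amounts to
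$\int Y_n\,d\nu\tod\int Y\,d\nu$. Let $\psi_M(y):=\max\{-M,\min(y,M)\}$. For every
integer $j\ge1$, Fubini's theorem and bounded convergence give
\[
\E\Big[\Big(\int\psi_M(Y_n)\,d\nu\Big)^j\Big]
=\int\E\Big[\prod_{i=1}^j\psi_M(Y_n(t_i))\Big]d\nu(t_1)\cdots d\nu(t_j)
\longrightarrow\E\Big[\Big(\int\psi_M(Y)\,d\nu\Big)^j\Big].
\]
The variables $\int\psi_M(Y_n)\,d\nu$ are uniformly bounded, so they converge in
distribution to $\int\psi_M(Y)\,d\nu$. Since
$|y-\psi_M(y)|\le M^{-1/2}|y|^{3/2}$, the bound (\ref{moment}) yields
\[
\E\Big|\int\{Y_n-\psi_M(Y_n)\}\,d\nu\Big|\le CM^{-1/2},
\]
with $C$ independent of $n$ and $M$. The same holds for $Y$, which inherits
(\ref{moment}) by Fatou's lemma. Letting $M\to\infty$ proves (i).
\hfill$\blacksquare$

\medskip\noindent{\bf Proof of Theorem~\ref{thm1}.}
We have $\mu_K((0,s])=sK(s)$. Write $-\log t=\int_t^1s^{-1}ds$ and
$(t^{-\rho}-1)/\rho=\int_t^1s^{-\rho-1}ds$. Fubini's theorem gives
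\[
\int_0^1(-\log t)\,d\mu_K(t)=1,\qquad
\int_0^1\frac{t^{-\rho}-1}\rho\,d\mu_K(t)=\int_0^1s^{-\rho}K(s)\,ds .
\]
By the first identity, on $G_n$ and simultaneously for all $K$ satisfying $(C_K)$,
\begin{equation}\label{rep}
\sqrt k\,\{\widehat\gamma_k(K)-\gamma\}=\int_0^1D_n\,d\mu_K .
\end{equation}
Proposition~\ref{prop}(i) and the second identity now give the stated convergence.
The process $W(t)/t-W(1)$ is centered and Gaussian, and its standard deviation is
at most $Ct^{-1/2}$, which is $|\mu_K|$-integrable. The limit is therefore centered
normal, and its variance is $\AV_r(K)$ by Fubini's theorem. \hfill$\blacksquare$

\medskip\noindent{\bf Proof of Theorem~\ref{thm2}.}
For $z<0$, the measure $\mu_{K^*_z}$ has the density
\[
g(z,t):=\Big(\frac{1-z}z\Big)^2\big\{1-(1-2z)t^{-z}\big\}.
\]
This function is continuous on $(-\infty,0)\times[0,1]$, hence uniformly continuous
on $[2\rho,\rho/2]\times[0,1]$. By (\ref{rep}) and Proposition~\ref{prop}(ii), with
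probability tending to one,
\[
\sqrt k\,\big|\widehat\gamma_k(K^*_{\widehat\rho})-\widehat\gamma_k(K^*_\rho)\big|
\le\sup_{0\le t\le1}|g(\widehat\rho,t)-g(\rho,t)|\int_0^1|D_n(t)|\,dt=o_\P(1).
\]
It remains to apply Theorem~\ref{thm1} to $K^*_\rho$, whose bias term is zero.
\hfill$\blacksquare$

\medskip\noindent{\bf Proof of Theorem~\ref{thm3}.}
The densities of $\mu_{K_1}$ and $\mu_{K_{2,\xi}}$ are bounded by $1$ and
$(1-\xi)^2$. By (\ref{rep}) and Proposition~\ref{prop}(ii), it follows that
$\widehat\gamma_k(K_1)-\widehat\gamma_k(K_{2,\xi})=O_\P(k^{-1/2})$. Since
$|d_n^{\,\xi}-1|\le1$ for $\xi<0$, we obtain $R_n=O_\P(k^{-1/2})$. As
$x_p=U(nd_n/k)$, Proposition~\ref{prop}(iii) gives
\[
\frac{\sqrt k}{\log d_n}\log\frac{\widehat x_{p,\xi}}{x_p}
=\sqrt k\,\big\{\widehat\gamma_k(K^*_{\widehat\rho})-\gamma\big\}
+O_\P\Big(\frac1{\log d_n}\Big).
\]
By Theorem~\ref{thm2}, this converges to the stated normal law. Finally,
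$\log d_n=\log k-\log(np)=o(\sqrt k)$. Hence
$\log(\widehat x_{p,\xi}/x_p)=o_\P(1)$, and this logarithm may be replaced by
$\widehat x_{p,\xi}/x_p-1$. \hfill$\blacksquare$

\medskip\noindent{\bf Proof of Corollary~\ref{cor}.}
Conditions (a$'$) and (c$'$) hold, and so does (\ref{block}). By the
Cauchy--Schwarz inequality, the symmetric functions $c_n$ satisfy
\[
|c_n(x,y)|\le C\sqrt{xy},\qquad |c_n(x,y)-c_n(x',y)|\le C\sqrt{|x-x'|}
\]
on $[0,\kappa]^2$. By the Arzel\`a--Ascoli theorem, every subsequence contains a
further one along which $c_n$ converges to some function $c$. Along it, $(C_R')$
holds with $r+c$ in place of $r$, and the proofs above apply unchanged. The
normalized estimator then converges to $\mathcal N(0,\AV_r(K)+\AV_c(K))$, while
$\AV_{c_n}(K)\to\AV_c(K)$ by dominated convergence. So the full sequence converges
to $\mathcal N(0,\AV_r(K))$ if and only if $\AV_c(K)=0$ for every such $c$, that
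is, if and only if $\AV_{c_n}(K)\to0$. This holds in particular when $c_n\to0$.

Now assume (\ref{small}), and let $S'(y)$ be the part of $S_2(y)$ that comes from
the first $m_n$ indices of $I_2$. The block $I_2$ contains
$\lfloor\ell/m_n\rfloor$ disjoint stretches of this length, and counts are
nonnegative. Hence
$\lfloor\ell/m_n\rfloor\,\E[S'(y)^2]\le\E[S_2(y)^2]\le C\ell k/n$. Apply the
Cauchy--Schwarz inequality to $S'(y)$, and the covariance bound of (F1) to
$S_2(y)-S'(y)$. This gives
\[
\frac n{\ell k}\big|\Cov\big(S_1(x),S_2(y)\big)\big|
\le C\sqrt{\frac{m_n}\ell}+2\,\frac{n\beta(m_n)}\ell\,\frac{\ell^2}k\longrightarrow0,
\]
so $c_n\to0$. \hfill$\blacksquare$

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Beare, B.K. and Kaji, T. (2025), A necessary and sufficient condition for
convergence in distribution of the quantile process in $L^1(0,1)$,
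arXiv:2502.01254.

Berbee, H.C.P. (1979), {\it Random Walks with Stationary Increments and Renewal
Theory}, Mathematical Centre Tracts 112, Amsterdam.

Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987), {\it Regular Variation},
Cambridge University Press.

Bladt, M., Glargaard, L. and Henningsen, T. (2025), Conditional extreme value
estimation for dependent time series, arXiv:2503.22366.

Chavez-Demoulin, V. and Guillou, A. (2017), Risk measure estimation for
$\beta$-mixing time series and applications, arXiv:1708.04950.

Cremers, H. and Kadelka, D. (1986), On weak convergence of integral functionals of
stochastic processes with applications to processes taking paths in $L_p^E$,
{\it Stochastic Process. Appl.}, {\bf 21}, 305--317.

Drees, H. (2000), Weighted approximations of tail processes for $\beta$-mixing
random variables, {\it Ann. Appl. Probab.}, {\bf 10}, 1274--1301.

Drees, H. (2003), Extreme quantile estimation for dependent data, with applications
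to finance, {\it Bernoulli}, {\bf 9}, 617--657.

Goegebeur, Y. and Guillou, A. (2013), Asymptotically unbiased estimation of the
coefficient of tail dependence, {\it Scand. J. Stat.}, {\bf 40}, 174--189.

de Haan, L. and Ferreira, A. (2006), {\it Extreme Value Theory. An Introduction},
Springer, New York.

de Haan, L., Mercadier, C. and Zhou, C. (2016), Adapting extreme value statistics
to financial time series: dealing with bias and serial dependence,
{\it Finance Stoch.}, {\bf 20}, 321--354.

Hill, B.M. (1975), A simple general approach to inference about the tail of a
distribution, {\it Ann. Statist.}, {\bf 3}, 1163--1174.

Hsing, T. (1991), On tail index estimation using dependent data,
{\it Ann. Statist.}, {\bf 19}, 1547--1569.

Jennessen, T. and B\"ucher, A. (2024), Weighted weak convergence of the sequential
tail empirical process for heteroscedastic time series with an application to
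extreme value index estimation, {\it Extremes}, {\bf 27}, 163--184.

Kulik, R. and Soulier, P. (2020), {\it Heavy-Tailed Time Series}, Springer, New
York.

Mason, D.M. (1984), Weak convergence of the weighted empirical quantile process in
$L^2(0,1)$, {\it Ann. Probab.}, {\bf 12}, 243--255.

Rootz\'en, H. (2009), Weak convergence of the tail empirical process for dependent
sequences, {\it Stochastic Process. Appl.}, {\bf 119}, 468--490.

Smirnov, N.V. (1949), Limit distributions for the terms of a variational series,
{\it Trudy Mat. Inst. Steklov.}, {\bf 25} (in Russian).

Weissman, I. (1978), Estimation of parameters and large quantiles based on the $k$
largest observations, {\it J. Amer. Statist. Assoc.}, {\bf 73}, 812--815.

\endgroup
\end{document}
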